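\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[letterpaper,hmargin=1.15in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widetilde f}
\newcommand{\ct}{\widetilde c}

\begin{document}

\title[Sequences with no vanishing Hankel determinant]{Sequences over three real numbers and over four integers with no vanishing Hankel determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}


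\begin{abstract}
Call a sequence $(w_n)_{n\ge1}$ nonsingular if $\det(w_{m+i+j})_{0\le i,j\le d-1}\ne0$ for all $m,d\ge1$. A nonsingular sequence takes at least three values, and Shallit asked whether three real values suffice. For integer sequences the smallest alphabet known so far has eight letters. Let $(p_n)$ be a paperfolding sequence with values $\pm1$. We prove that $v+(p_n+p_{n+1})/2$ is nonsingular for every irrational $v$, so that the least size of an alphabet is three over every field of characteristic zero other than $\Q$. We then construct nonsingular sequences over the four integers $L\pm1$, $2L\pm3$, for every large $L$. As in H.~Sun's treatment of Hankel determinants of Motzkin paths, we replace a Hankel matrix of arbitrary order by data of fixed size in a quotient of the polynomial ring, here $\R[X]/(X^2-1)$. These data satisfy a closed recursion under halving of the indices, and for the integer sequences the recursion has an invariant region. No computer calculation is used. Whether three integers suffice remains open.
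\end{abstract}

\maketitle

\section{Introduction}

\subsection{Shallit's problem}\label{ss:problem}
Let $w=(w_n)_{n\ge1}$ be a sequence in a field $K$. For $m,d\ge1$ put
\[
H_{m,d}(w)=\det\bigl(w_{m+i+j}\bigr)_{0\le i,j\le d-1}.
\]
We call $w$ \emph{nonsingular} if $H_{m,d}(w)\ne0$ for all $m,d\ge1$. Equivalently, the number wall of $w$ contains no zero. A factor of length $2d+1$ and period $d$ makes a determinant of order $d+1$ vanish. Hence a nonsingular sequence is overlap-free, and nonsingularity is a linear strengthening of this property.

Let $\kappa(K)$ be the least number of values of a nonsingular sequence in $K$. After clearing denominators, $\kappa(\Q)$ is also the least size of an alphabet of integers. Shallit \cite{Sh} raised the problem of finding nonsingular sequences over small alphabets. He observed that two letters do not suffice, asked whether three real numbers do, and proposed a candidate over four integers. For integers, the best result that we know is the following recent one.

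\begin{theorem}[\cite{Eight}]\label{thm:eight}
There is a nonsingular sequence over an alphabet of eight integers.
\end{theorem}

Thus $3\le\kappa(\R)\le\kappa(\Q)\le8$. In this paper we determine $\kappa(\R)$ and lower the bound for $\kappa(\Q)$ to four. Theorem~\ref{thm:eight} is not used.

\subsection{Results}\label{ss:results}
Write each $n\ge1$ as $n=2^\nu(2j+1)$ with $\nu=\nu(n)\ge0$ and $j\ge0$. A \emph{paperfolding sequence} is a sequence of the form
\[
p_n=\eps_{\nu}\,(-1)^j,
\]
where $\eps_0,\eps_1,\dots\in\{1,-1\}$ are arbitrary. The \emph{regular} one has $\eps_\nu=1$ for all $\nu$.

\emph{Three letters $($Section~$\ref{sec:three})$.} The first theorem answers Shallit's question on three real numbers.

\begin{theorem}\label{thm:three}
Let $K$ be a field of characteristic zero, let $v\in K\setminus\Q$, and let $p$ be a paperfolding sequence. Then the sequence
\[
w_n=v+\tfrac12(p_n+p_{n+1})\qquad(n\ge1),
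\]
whose values are $v-1$, $v$, $v+1$, is nonsingular.
\end{theorem}

\emph{Four integers $($Section~$\ref{sec:four})$.} The proof of Theorem~\ref{thm:three} gives nothing for rational $v$. Our main theorem replaces irrationality by inequalities.

\begin{theorem}\label{thm:four}
There is an absolute constant $L_0$ such that for every real $L\ge L_0$ and every paperfolding sequence $p$ the sequence
\[
w_n=\begin{cases}L+p_n&\text{if $\nu(n)$ is even,}\\ 2L+3p_n&\text{if $\nu(n)$ is odd}\end{cases}
\]
is nonsingular.
\end{theorem}

For an integer $L\ge L_0$ this gives uncountably many nonsingular sequences over the alphabet $\{L-1,\,L+1,\,2L-3,\,2L+3\}$. The one that comes from the regular paperfolding sequence is $2$-automatic. The constant $L_0$ is effective, but we do not compute it. Together with the lower bound (Proposition~\ref{prop:two}) the two theorems give the following.

\begin{corollary}\label{cor:kappa}
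We have $\kappa(K)=3$ for every field $K\ne\Q$ of characteristic zero, and $\kappa(\Q)\in\{3,4\}$.
\end{corollary}

We have not been able to decide between the two values of $\kappa(\Q)$; see Remark~\ref{rem:open}.

\emph{The method.} Sun \cite{Sun}, building on Yu \cite{Yu}, studies Hankel determinants of growing order through determinants of fixed size in a quotient ring $K[X]/(P)$. A multiplication map of that ring acts as a translation of the index, and this closes the Hirota--Miwa equation into a recurrence. Our argument also passes to a quotient ring of fixed dimension in which the structure of the sequence gives a closed system.

In our case the ring is $\R[X]/(X^2-1)$. To a Hankel matrix we attach the polynomials $N$ whose coefficient vectors it maps to vectors of period two. We keep only four numbers, the class of $N$ in the quotient ring and the two coordinates of the image. On the odd-indexed terms of a paperfolding sequence, translation by two is multiplication by $-1$. Consequently these terms enter only through the four numbers, and a matrix of order $d$ is described by two matrices of order about $d/2$, coupled by two linear equations (Lemma~\ref{lem:double}). The Hirota--Miwa equation itself is not needed; the only bilinear relation we use is \eqref{eq:green}.

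For Theorem~\ref{thm:four} the essential quantity is the unique number $h$ such that subtracting $h$ from all entries makes a given Hankel matrix singular. For large $L$ and outside a short list of small matrices, the recursion acts on $h$, up to bounded errors, by
\[
(h_0,h_1)\mapsto\frac{h_0h_1}{h_0+h_1},\qquad h\mapsto\frac h2\qquad\text{or}\qquad h\mapsto0,
\]
alternating with the reflection $h\mapsto L-h$. These maps preserve an interval, and any constant outside it can be subtracted from the sequence without creating a zero.

\subsection{Related work}\label{ss:related}
\emph{Number walls and the $t$-adic Littlewood conjecture.} Sequences whose walls contain only bounded blocks of zeros correspond to counterexamples to the $t$-adic Littlewood conjecture. Over infinite fields such sequences were constructed by Bugeaud and de~Mathan \cite{BM}. Lunnon \cite{Lun} showed, with the help of a computer, that the wall of the Pagoda sequence modulo $3$ has only isolated zeros. Up to normalization this sequence is $p_{n+2}-p_n$ for the regular $p$. Adiceam, Nesharim and Lunnon \cite{ANL} disproved the conjecture in characteristic $3$ by means of the paperfolding sequence. Further characteristics are treated in \cite{GR,AB}, and all odd characteristics by Lai and Sprang \cite{LS}. A version of their construction with independent coefficients at each level appears in \cite{BPZ}. These results bound the blocks of zeros, whereas our problem is to remove the zeros altogether.

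\emph{Splitting by parity.} Separating even and odd indices is the usual approach to Hankel determinants of automatic sequences, starting with \cite{APWW}. It is also used in \cite{CK} and in \cite{Sun}. The observation that the splitting leads to an anisotropic quadratic form is due to Lai and Sprang \cite{LS}, and the proof of Proposition~\ref{prop:line} follows their idea.

Proposition~\ref{prop:line} should therefore be regarded as a real version of known results, and for the regular paperfolding sequence Theorem~\ref{thm:three} could also be deduced from Lunnon's theorem. We have not seen this consequence stated. Proposition~\ref{prop:two} is Shallit's observation, and we include a proof by hand. Theorem~\ref{thm:four} and the invariant region on which it rests are, as far as we know, new.

\subsection{Organization and notation}\label{ss:notation}
Section~\ref{sec:prelim} defines windows and their data and proves the doubling lemma. Theorem~\ref{thm:three} and the lower bound are proved in Section~\ref{sec:three}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}. Section~\ref{sec:remarks} contains two remarks. No proof depends on a result from the literature.

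\emph{General conventions.} Sequences are indexed from $1$, and rows and columns of matrices from $0$. Unless another field is named, all numbers are real. Table~\ref{tab:notation} lists the recurring symbols.

\begin{table}[ht]
\caption{Notation}\label{tab:notation}
\small
\begin{tabular}{@{}lp{0.68\textwidth}@{}}
\hline
$(m;r,d)$, $S_f(m;r,d)$ & a window with $r$ rows and $d$ columns, and its solution space (\S\ref{ss:windows})\\
$(a,b,\alpha,\beta)$ & data of a solution $(N,\alpha,\beta)$, where $a=N(1)$, $b=N(-1)$\\
$g$, $\sigma$ & $g_n=f_{2n}$; the first term of $f$ of odd index $\ge m$ (\S\ref{ss:double})\\
$a_i$, $b_i$, $u_i$ & data of the even and odd parts of a solution (\S\ref{ss:double})\\
$(h,\theta,\chi)$ & parameters of a normal square window (\S\ref{ss:normal})\\
$\cF$, $\ft$, $c$, $\ct$ & the family of \S\ref{ss:family}; $\ft=L-g$; $\{c,\ct\}=\{1,3\}$\\
\hline
\end{tabular}
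\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Windows and their data}\label{ss:windows}
Let $f$ be a sequence. For $m\ge1$ let $\Phi_m$ be the linear functional on $\R[X]$ with $\Phi_m(X^n)=f_{m+n}$. A \emph{window} is a triple $(m;r,d)$ with $m,r\ge1$ and $d\ge0$. It stands for the matrix $(f_{m+i+j})_{0\le i<r,\,0\le j<d}$, and its \emph{entries} are $f_m,\dots,f_{m+r+d-2}$. Its \emph{solution space} $S_f(m;r,d)$ consists of all triples $(N,\alpha,\beta)\in\R[X]\times\R^2$ with
\begin{equation}\label{eq:window}
\deg N<d,\qquad\Phi_m(X^iN)=\alpha+(-1)^i\beta\quad(0\le i<r).
\end{equation}
This space has dimension at least $d+2-r$. The \emph{data} of a solution are $(a,b,\alpha,\beta)$, where $a=N(1)$ and $b=N(-1)$ describe the class of $N$ modulo $X^2-1$. For $d\ge1$ the windows $(m;d,d)$, $(m;d+1,d)$ and $(m;d,d+1)$ are called \emph{square}, \emph{tall} and \emph{wide} windows of \emph{size} $d$.

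\begin{lemma}\label{lem:basic}
Let $(N,\alpha,\beta)\in S_f(m;r,d)$, with data $(a,b,\alpha,\beta)$.
\begin{enumerate}
\item[(i)] For $\lambda\ne0$ and any $\mu$, the map $(N,\alpha,\beta)\mapsto(N,\lambda\alpha+\mu a,\lambda\beta)$ is a bijection onto $S_{\lambda f+\mu}(m;r,d)$.
\item[(ii)] Whenever the windows are defined, $(N,\alpha,\beta)$ lies in $S_f(m;r-1,d)$ and in $S_f(m;r,d+1)$, and
\[
(N,\alpha,-\beta)\in S_f(m+1;r-1,d),\qquad(XN,\alpha,\beta)\in S_f(m-1;r,d+1).
\]
\item[(iii)] Let $d\ge1$. If $a=\alpha=0$, then $N/(X-1)$ is the polynomial of a solution in $S_f(m;r+1,d-1)$. If $b=\beta=0$, the same holds for $N/(X+1)$. If $d\ge2$ and all four data vanish, then $N/(X^2-1)$ is the polynomial of a solution in $S_f(m;r+2,d-2)$.
\item[(iv)] If $d\ge1$ and $(a',b',\alpha',\beta')$ are the data of a solution in $S_f(m;d,r)$, then
\begin{equation}\label{eq:green}
\alpha a'+\beta b'=\alpha'a+\beta'b.
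\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are read off from \eqref{eq:window}.

(iii) Let $N'$ be the quotient and put $t_i=\Phi_m(X^iN')$. In the three cases we have, for $0\le i<r$,
\[
t_{i+1}-t_i=(-1)^i\beta,\qquad t_{i+1}+t_i=\alpha,\qquad t_{i+2}-t_i=0,
\]
respectively. Each of these relations forces $t_i$ to have the form $\alpha'+(-1)^i\beta'$ on the asserted range.

(iv) If $N'$ is the polynomial of the second solution, both sides equal $\Phi_m(NN')$.
\end{proof}

\subsection{The doubling lemma}\label{ss:double}
In this subsection $f_{2n+1}=(-1)^n\gamma$ for all $n\ge0$, with a constant $\gamma\ne0$, and we put $g_n=f_{2n}$. For a triple $(N,\alpha,\beta)$ write $N(X)=N_0(X^2)+XN_1(X^2)$ and
\[
a_i=N_i(1),\qquad b_i=N_i(-1)\quad(i=0,1),\qquad u_0=\alpha+\beta,\qquad u_1=\alpha-\beta.
\]
Its data are then
\begin{equation}\label{eq:data}
a=a_0+a_1,\qquad b=a_0-a_1,\qquad\alpha=\tfrac12(u_0+u_1),\qquad\beta=\tfrac12(u_0-u_1).
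\end{equation}

\begin{lemma}[Doubling]\label{lem:double}
Let $r\ge2$, and put $r_0=\lceil r/2\rceil$, $r_1=\lfloor r/2\rfloor$, $d_0=\lceil d/2\rceil$, $d_1=\lfloor d/2\rfloor$. Let $\sigma=\pm\gamma$ be the first term of $f$ whose index is odd and at least $m$. Then $(N,\alpha,\beta)\in S_f(m;r,d)$ if and only if
\begin{align}
(N_0,u_0,-\sigma b_1)&\in S_g(k;r_0,d_0),&(N_1,u_1,-\sigma b_0)&\in S_g(k+1;r_1,d_1)&&\text{for }m=2k,\label{eq:even}\\
(N_1,u_0,-\sigma b_0)&\in S_g(k;r_0,d_1),&(N_0,u_1,\sigma b_1)&\in S_g(k;r_1,d_0)&&\text{for }m=2k-1.\label{eq:odd}
\end{align}
\end{lemma}

\begin{proof}
The condition $\deg N<d$ means that $\deg N_0<d_0$ and $\deg N_1<d_1$. Let $\Psi_k$ be the functional with $\Psi_k(X^n)=g_{k+n}$. For $m=2k$ the rows $2i$ and $2i+1$ of \eqref{eq:window} read
\[
\Psi_k(X^iN_0)+(-1)^i\sigma b_1=u_0,\qquad(-1)^i\sigma b_0+\Psi_{k+1}(X^iN_1)=u_1.
\]
For $m=2k-1$ they read
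\[
(-1)^i\sigma b_0+\Psi_k(X^iN_1)=u_0,\qquad\Psi_k(X^iN_0)-(-1)^i\sigma b_1=u_1.\qedhere
\]
\end{proof}

We call the two windows of $g$ in \eqref{eq:even} or \eqref{eq:odd} the \emph{blocks} of $(m;r,d)$.

\section{Three letters}\label{sec:three}

\subsection{Tall windows of folded sequences}
A sequence $f$ is \emph{folded} if there are numbers $\mu_\nu$ and $\gamma_\nu\ne0$ such that
\[
f_{2^\nu(2j+1)}=\mu_\nu+(-1)^j\gamma_\nu\qquad(\nu,j\ge0).
\]
If $f$ is folded, then so are $(f_{2n})_{n\ge1}$ and $\lambda f+\mu$ for $\lambda\ne0$.

\begin{proposition}\label{prop:line}
Let $f$ be folded and let $m,d\ge1$.
\begin{enumerate}
\item[(i)] $S_f(m;d+2,d-1)=0$.
\item[(ii)] The space $S_f(m;d+1,d)$ is a line. The data of a generator $y$ satisfy $(a_y,\alpha_y)\ne(0,0)$ and $(b_y,\beta_y)\ne(0,0)$.
\item[(iii)] Taking data maps $S_f(m;d,d+1)$ bijectively onto the hyperplane
\[
\alpha a_y+\beta b_y=\alpha_ya+\beta_yb
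\]
of $\R^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: {\rm(i)} implies {\rm(ii)} and {\rm(iii)}, for the same $f$, $m$ and $d$.} By (i) and Lemma~\ref{lem:basic}(iii), a solution of the tall window with $a=\alpha=0$ or with $b=\beta=0$ has $N=0$, and is therefore zero. For the same reason a solution of the wide window with zero data is zero. So the data of the two windows form subspaces of $\R^4$ of dimensions at least $1$ and $3$. By \eqref{eq:green} these subspaces are orthogonal for a nondegenerate alternating form. Hence the dimensions are exactly $1$ and $3$, and (ii) and (iii) follow.

\emph{Step 2: proof of {\rm(i)}.} We use induction on $d$, for all folded sequences at once. For $d=1$ we have $N=0$, hence $\alpha=\beta=0$. Let $D=d-1\ge1$ and $(N,\alpha,\beta)\in S_f(m;D+3,D)$. By Lemma~\ref{lem:basic}(i) we may assume that $\mu_0=0$, so that Lemma~\ref{lem:double} applies. With Lemma~\ref{lem:basic}(ii) it produces two solutions of one tall window of $g$:
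\[
\begin{array}{llll}
m=2k,&D=2e:&(N_0,u_0,\sigma b_1),\ (N_1,u_1,-\sigma b_0)&\in S_g(k+1;e+1,e),\\[2pt]
m=2k,&D=2e+1:&(N_0,u_0,-\sigma b_1),\ (XN_1,u_1,-\sigma b_0)&\in S_g(k;e+2,e+1),\\[2pt]
m=2k-1,&D=2e:&(N_0,u_1,\sigma b_1),\ (N_1,u_0,-\sigma b_0)&\in S_g(k;e+1,e),\\[2pt]
m=2k-1,&D=2e+1:&(N_0,u_1,\sigma b_1),\ (N_1,u_0,-\sigma b_0)&\in S_g(k;e+2,e+1).
\end{array}
\]
This window has size $\lceil D/2\rceil<d$, so (ii) holds for it, and the two solutions are linearly dependent. In each case the determinant of their two pairs $(b,\beta)$ is $\pm\sigma(b_0^2+b_1^2)$. Therefore $b_0=b_1=0$, both pairs vanish, and both solutions are zero by (ii). Thus $N=0$ and $\alpha=\beta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:three}}
Suppose that $H_{m,d}(w)=0$. Then there is a non-zero $N=\sum_{j<d}n_jX^j\in K[X]$ with $\sum_jw_{m+i+j}n_j=0$ for $0\le i<d$. Put $a=N(1)$ and $t_i=\sum_jp_{m+i+j}n_j$. Then $t_i+t_{i+1}=-2va$ for $0\le i<d$, so there is $\beta\in K$ with
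\[
t_i=-va+(-1)^i\beta\qquad(0\le i\le d).
\]
Thus $(N,-va,\beta)$ is a non-zero solution over $K$ of the system \eqref{eq:window} for the tall window $(m;d+1,d)$ of $p$.

This system has rational coefficients. By Proposition~\ref{prop:line}(ii) its solutions over $\R$, and hence over $\Q$ and over $K$, form a line. The line has a rational generator $y$, and $(a_y,\alpha_y)\ne(0,0)$. It follows that $\alpha_y=-va_y$. Then $a_y\ne0$ and $v\in\Q$, a contradiction.\qed

\subsection{Two letters}

\begin{proposition}[Shallit]\label{prop:two}
Over any field, a nonsingular sequence takes at least three values.
\end{proposition}

\begin{proof}
Suppose that $w$ is nonsingular with values in $\{x,y\}$. A factor of length $2e+1$ cannot satisfy a linear recurrence of order $e$. Applying this to the recurrences with the characteristic polynomials $X^q-1$ and $(X^q+1)(X-1)$, we see that $w$ has no factor of either of the following types:
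\begin{enumerate}
\item[(A$_q$)] length $2q+1$, with $w_{i+q}=w_i$ throughout;
\item[(B$_q$)] length $2q+3$, with $w_{i+q}\ne w_i$, and hence $w_{i+q}+w_i=x+y$, throughout.
\end{enumerate}
By (A$_1$) every run of equal letters has length $1$ or $2$. Consider the sequence of run lengths, with the first run omitted, so that every run has a letter on both sides. It does not contain $1,1,1$, by (B$_1$). It does not contain $2,1,2$, by (A$_3$), or $2,2,2$, by (B$_2$). So from some point on it consists of pairs $1,1$ separated by $2$ or by $2,2$.

A single $2$ would occur in the pattern $2,1,1,2,1,1,2$. With the next letter this gives the factor $xxyxyyxyxxy$, up to exchanging $x$ and $y$, which is of type (B$_4$). Hence the run lengths are eventually $2,2,1,1$ repeated. Then $w$ is eventually periodic with period $6$, contrary to (A$_6$).
\end{proof}

\section{Four integers}\label{sec:four}

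\subsection{Normal square windows}\label{ss:normal}
A square window is \emph{normal} if the map $(N,\alpha,\beta)\mapsto(a,\beta)$ is a bijection from its solution space onto $\R^2$. In that case there are unique numbers $(h,\theta,\chi)$, the \emph{parameters} of the window, such that all solutions satisfy
\begin{equation}\label{eq:param}
\alpha=ha+\theta\beta,\qquad b=-\theta a+\chi\beta.
\end{equation}
The two off-diagonal coefficients are opposite by \eqref{eq:green}, applied to the solutions with $(a,\beta)=(1,0)$ and $(0,1)$. A window of size $1$ with the entry $x$ is normal, with parameters $(x,-1,0)$.

\begin{lemma}\label{lem:shift}
If the window $(m;d,d)$ of $f$ is normal, with first parameter $h$, then $H_{m,d}(f+v)\ne0$ for all $v\ne-h$.
\end{lemma}

\begin{proof}
A non-zero vector in the kernel of the matrix of $f+v$ gives a solution $(N,-va,0)$ with $N\ne0$. By normality $a\ne0$, and \eqref{eq:param} gives $h=-v$.
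\end{proof}

In the next lemma $a_0,a_1,u_0,u_1$ are related to the data by \eqref{eq:data}.

\begin{lemma}\label{lem:G}
Suppose that $(a_0,a_1)$ maps the solution space of a square window bijectively onto $\R^2$, and let $G$ be the $2\times2$ matrix with $(u_0,u_1)^\T=G\,(a_0,a_1)^\T$. Then $G$ is symmetric. If $\Sigma:=G_{00}+G_{11}-2G_{01}\ne0$, the window is normal, and
\[
h=\frac{\det G}{\Sigma},\qquad\theta=\frac{G_{00}-G_{11}}{\Sigma},\qquad\chi=\frac4\Sigma.
\]
\end{lemma}

\begin{proof}
Since $\alpha a'+\beta b'=u_0a_0'+u_1a_1'$, the symmetry is \eqref{eq:green}. From \eqref{eq:data} we get
\[
4\alpha=(G_{00}+G_{11}+2G_{01})\,a+(G_{00}-G_{11})\,b,\qquad4\beta=(G_{00}-G_{11})\,a+\Sigma\,b.
\]
Solve the second equation for $b$ and substitute into the first.
\end{proof}

\subsection{The family \texorpdfstring{$\cF$}{F} and its exceptional windows}\label{ss:family}
From now on $L$ is a large real number. The constants implied by the symbol $O$ are absolute. They depend neither on $L$ nor on the sequence or the window. Let $\cF$ be the set of all sequences
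\[
f_n=\begin{cases}c\,p_n&\text{if $\nu(n)$ is even,}\\ L+\ct\,p_n&\text{if $\nu(n)$ is odd,}\end{cases}
\]
where $p$ is a paperfolding sequence and $(c,\ct)$ is $(1,3)$ or $(3,1)$. These sequences are folded, and Lemma~\ref{lem:double} applies to them with $|\sigma|=c$. Moreover
\[
g_n=f_{2n}=L-\ft_n,
\]
where $\ft\in\cF$ belongs to the pair $(\ct,c)$ and to the paperfolding sequence $(-p_{2n})_{n\ge1}$.

The terms $\pm c$ of $f$ are called \emph{small}, and the terms $L\pm\ct$ \emph{large}. Terms of odd index are small, and terms of index $\equiv2\pmod4$ are large. So three consecutive small terms have the form $\sigma,x,-\sigma$ with $|\sigma|=|x|=c$, they start at an odd index, and their neighbours are large.

A window of $f$ is \emph{exceptional} if it is a tall window of size $1$ with two small entries, or a square or tall window of size $2$ with three consecutive small entries.

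\begin{lemma}\label{lem:exceptional}
Let $f\in\cF$.
\begin{enumerate}
\item[(i)] An exceptional square window has odd $m$ and is normal, with $|h|=c$, $|\theta|=1$ and $|\chi|=2/c$.
\item[(ii)] An exceptional tall window has a solution with
\[
a=1,\qquad|b|=1+O(1/L),\qquad\alpha=O(1),\qquad|\beta|=\beta^*+O(1/L),\quad\beta^*\in\{0,c\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lem:G} applies, and $G$ is the matrix $\bigl(\begin{smallmatrix}\sigma&x\\ x&-\sigma\end{smallmatrix}\bigr)$ of the window. Hence $\Sigma=-2x$ and $(h,\theta,\chi)=(x,-\sigma/x,-2/x)$.

(ii) For size $1$ and entries $x,x'\in\{\pm c\}$ take $N=1$, so that $\alpha=(x+x')/2$ and $\beta=(x-x')/2$. For size $2$ the entries are $\sigma,x,-\sigma,\ell$ or $\ell,\sigma,x,-\sigma$, with $\ell$ large. The only condition on $N$ is that the rows $0$ and $2$ give the same value. In the first case it is met by $N=1+2\sigma X/(\ell-x)$, and in the second by $N=X-2\sigma/(\ell-x)$. In both cases $\alpha+\beta=\pm\sigma+O(1/L)$ and $\alpha-\beta=x+O(1/L)$. Finally divide by $N(1)=1+O(1/L)$.
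\end{proof}

\subsection{The invariant region}
A square window of size at least $2$ is \emph{regular} if it is normal and
\begin{equation}\label{eq:regsq}
-\tfrac18L\le h\le\tfrac58L,\qquad|\theta|\le2,\qquad|\chi|\le16/L.
\end{equation}
A tall window is \emph{regular} if its solutions satisfy
\begin{equation}\label{eq:regtall}
|a|+|b|\le16\,|\beta|/L,\qquad|\alpha|\le6\,|\beta|.
\end{equation}

\begin{proposition}\label{prop:region}
If $L$ is large enough, then for every $f\in\cF$ each tall window, and each square window of size at least $2$, is regular or exceptional.
\end{proposition}

\begin{proof}
We use induction on the size $d$, for all $f\in\cF$ at once. The conditions \eqref{eq:regsq} and \eqref{eq:regtall} contain only numerical constants. Hence the $O$-constants below are the same at every stage, and one lower bound for $L$ serves for the whole induction.

A tall window of size $1$ that is not exceptional has one small and one large entry. For $N=1$ we get $a=b=1$, $\alpha=L/2+O(1)$ and $|\beta|=L/2+O(1)$, so it is regular. Let now $d\ge2$. All blocks that occur below have size less than $d$.

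\emph{Step 1: the blocks.} By Lemma~\ref{lem:basic}(i), passing from $\ft$ to $g=L-\ft$ replaces the data $(a,b,\alpha,\beta)$ by $(a,b,La-\alpha,-\beta)$, and the parameters $(h,\theta,\chi)$ by $(L-h,\theta,-\chi)$. The induction hypothesis and Lemma~\ref{lem:exceptional}, applied to $\ft$, therefore show that every square block is normal and has the following properties.
\begin{enumerate}
\item[(S1)] Either $\frac38L\le h\le\frac98L$, or the block has size $1$ and its entry is $h=\pm c$.
\item[(S2)] Either $|\theta|\le2$ and $\chi=O(1/L)$, or the block has size $2$, starts at an odd index, and satisfies $|\theta|=1$ and $|\chi|=2/\ct$.
\end{enumerate}
They also show that the line of solutions of a tall block has a generator $y$ of one of two kinds:
\begin{enumerate}
\item[(R)] $\beta_y=1$, \ $a_y=O(1/L)$, \ $b_y=O(1/L)$, \ $\alpha_y=O(1)$;
\item[(E)] $a_y=1$, \ $|b_y|=1+O(1/L)$, \ $\alpha_y=L+O(1)$, \ $|\beta_y|=\beta^*+O(1/L)$ with $\beta^*\in\{0,\ct\}$.
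\end{enumerate}

\emph{Step 2: square windows with $m=2k$.} By \eqref{eq:even} both blocks are square, and they start at $k$ and $k+1$. Let $(h_i,\theta_i,\chi_i)$, $i=0,1$, be their parameters. The solutions of the window correspond bijectively to the quadruples $(a_0,a_1,b_0,b_1)$ with
\[
b_0=-\theta_0a_0-\sigma\chi_0b_1,\qquad b_1=-\theta_1a_1-\sigma\chi_1b_0,
\]
and then $u_0=h_0a_0-\sigma\theta_0b_1$ and $u_1=h_1a_1-\sigma\theta_1b_0$. One of $k$, $k+1$ is even, so $\chi_0\chi_1=O(1/L)$ by (S2). Hence the system for $(b_0,b_1)$ has determinant $1-c^2\chi_0\chi_1=1+O(1/L)$, and $b_0,b_1$ are linear forms in $a_0,a_1$ with bounded coefficients. Lemma~\ref{lem:G} applies with
\[
G=\begin{pmatrix}h_0&0\\0&h_1\end{pmatrix}+O(1).
\]
The term of $g$ of odd index is $L\pm\ct$, so the second alternative of (S1) holds for at most one block. Thus $\Sigma=h_0+h_1+O(1)\ge\frac38L-O(1)$, and the window is normal with
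\[
h=\frac{h_0h_1}{h_0+h_1}+O(1),\qquad|\theta|\le1+O(1/L),\qquad|\chi|\le\frac{32}{3L}+O(1/L^2).
\]
In particular $-O(1)\le h\le\frac9{16}L+O(1)$. The window is regular.

\emph{Step 3: square windows with $m=2k-1$ and $d=2e$.} By \eqref{eq:odd} both blocks are the window $(k;e,e)$, with parameters $(h_0,\theta_0,\chi_0)$. If $e=1$ and $h_0=\pm c$, the window is exceptional. Otherwise $\frac38L\le h_0\le\frac98L$. The coupling equations are
\[
b_1=-\theta_0a_1-\sigma\chi_0b_0,\qquad b_0=-\theta_0a_0+\sigma\chi_0b_1,
\]
with determinant $1+c^2\chi_0^2\ge1$. Moreover $u_0=h_0a_1-\sigma\theta_0b_0$ and $u_1=h_0a_0+\sigma\theta_0b_1$. So Lemma~\ref{lem:G} applies with
\[
G=\begin{pmatrix}0&h_0\\h_0&0\end{pmatrix}+O(1),\qquad\Sigma=-2h_0+O(1).
\]
We obtain $h=h_0/2+O(1)$, $\theta=O(1/L)$ and $|\chi|\le\frac{16}{3L}+O(1/L^2)$. The window is regular.

\emph{Step 4: square windows with $m=2k-1$ and $d=2e+1$.} The blocks are the tall window $(k;e+1,e)$ and the wide window $(k;e,e+1)$. Let $y$ be the generator of Step~1 for the tall one. The first condition in \eqref{eq:odd} says that $(N_1,u_0,-\sigma b_0)=t\,y$ for some $t\in\R$, so that
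\[
a_1=ta_y,\qquad b_1=tb_y,\qquad u_0=t\alpha_y,\qquad b_0=-t\beta_y/\sigma.
\]
By Proposition~\ref{prop:line}(iii), there is a polynomial $N_0$ with the values $a_0,b_0$ that satisfies the second condition if and only if $u_1a_y+\sigma b_1b_y=\alpha_ya_0+\beta_yb_0$, and it is then unique. Hence the solutions of the window correspond bijectively to the triples $(t,a_0,u_1)$ with
\[
u_1a_y=\alpha_ya_0-t\,\Omega,\qquad\Omega:=\sigma b_y^2+\beta_y^2/\sigma.
\]
Substituting $a_0=a-ta_y$ and $u_1=t\alpha_y-2\beta$ turns this equation into
\[
t\,\Delta=\alpha_ya+2a_y\beta,\qquad\Delta:=\Omega+2a_y\alpha_y.
\]
Furthermore $\alpha=t\alpha_y-\beta$ and $b=a-2ta_y$. So if $\Delta\ne0$, the window is normal, with
\[
h=\frac{\alpha_y^2}{\Delta},\qquad\theta=\frac{2a_y\alpha_y}{\Delta}-1,\qquad\chi=-\frac{4a_y^2}{\Delta}.
\]
In case (R) we have $\Delta=1/\sigma+O(1/L)$, and therefore $h=O(1)$, $\theta=-1+O(1/L)$, $\chi=O(1/L^2)$. In case (E) we have $\Delta=2L+O(1)$, and therefore $h=L/2+O(1)$, $\theta=O(1/L)$, $\chi=-2/L+O(1/L^2)$. In both cases the window is regular.

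\emph{Step 5: tall windows, the general formula.} By Lemma~\ref{lem:double} the window $(m;d+1,d)$ has one tall and one square block:
\[
\begin{array}{llll}
&&\text{tall block}&\text{square block}\\[2pt]
m=2k,&d=2e:&(k;e+1,e)&(k+1;e,e)\\
m=2k,&d=2e+1:&(k+1;e+1,e)&(k;e+1,e+1)\\
m=2k-1,&d=2e:&(k;e+1,e)&(k;e,e)\\
m=2k-1,&d=2e+1:&(k;e+1,e)&(k;e+1,e+1).
\end{array}
\]
Mark the data of solutions of these blocks by the subscripts $\mathrm t$ and $\mathrm s$. The coupling is $\beta_{\mathrm t}=\eta\sigma b_{\mathrm s}$ and $\beta_{\mathrm s}=\eta'\sigma b_{\mathrm t}$, with signs $\eta,\eta'$ that depend on the case. By \eqref{eq:data} the resulting solution of the window has
\begin{equation}\label{eq:tallout}
a=a_{\mathrm t}+a_{\mathrm s},\qquad|b|=|a_{\mathrm t}-a_{\mathrm s}|,\qquad\alpha=\tfrac12(\alpha_{\mathrm t}+\alpha_{\mathrm s}),\qquad|\beta|=\tfrac12|\alpha_{\mathrm t}-\alpha_{\mathrm s}|.
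\end{equation}

Let $y$ be the generator of Step~1 for the tall block, and let $(h,\theta,\chi)$ be the parameters of the square block. Take the solution $t\,y$ of the tall block, and the solution of the square block with given $a_{\mathrm s}$ and with $\beta_{\mathrm s}=\eta'\sigma tb_y$. By \eqref{eq:param}, the remaining coupling equation is $t(\beta_y-\eta\eta'c^2\chi b_y)=-\eta\sigma\theta a_{\mathrm s}$. It is satisfied by
\begin{equation}\label{eq:tallsol}
t=-\eta\sigma\theta,\qquad a_{\mathrm s}=\beta_y-\eta\eta'c^2\chi b_y.
\end{equation}
The solutions of the window form a line by Proposition~\ref{prop:line}(ii). So it suffices to show that this particular solution is non-zero and satisfies \eqref{eq:regtall}.

\emph{Step 6: tall windows, case {\rm(R)}.} If the square block has size $1$ and entry $\pm c$, then $d=2$. By the table, this entry lies between two entries of odd index of the window, which is thus exceptional. Otherwise $\frac38L\le h\le\frac98L$. From \eqref{eq:tallsol} we get $t=O(1)$ and $a_{\mathrm s}=1+O(1/L)$. Hence $a_{\mathrm t}=O(1/L)$, $\alpha_{\mathrm t}=O(1)$ and $\alpha_{\mathrm s}=h+O(1)$. By \eqref{eq:tallout},
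\[
a=1+O(1/L),\qquad|b|=1+O(1/L),\qquad\alpha=h/2+O(1),\qquad|\beta|=h/2+O(1).
\]
Since $|\beta|\ge\frac3{16}L-O(1)$, the inequalities \eqref{eq:regtall} hold.

\emph{Step 7: tall windows, case {\rm(E)}.} In each line of the table, one of the four operations of Lemma~\ref{lem:basic}(ii) turns $y$ into a solution of the square block, with data $(a_y,\pm b_y,\alpha_y,\pm\beta_y)$. The first equation of \eqref{eq:param} then gives $h=L+O(1)$. If $\chi=O(1/L)$, the second one gives $|\theta|=1+O(1/L)$. Otherwise $|\theta|=1$ and $|\chi|=2/\ct$ by (S2). Thus, up to errors $O(1/L)$, \eqref{eq:tallsol} shows that $|a_{\mathrm t}|=c$ and that $|a_{\mathrm s}|$ is one of $0$, $\ct$, $2c^2/\ct$ and $|2c^2/\ct\pm\ct|$. Explicitly, up to such errors,
\[
|a_{\mathrm t}|=3,\quad|a_{\mathrm s}|\in\{0,1,17,18,19\}\qquad\text{or}\qquad|a_{\mathrm t}|=1,\quad|a_{\mathrm s}|\in\{0,\tfrac23,\tfrac73,3,\tfrac{11}3\}.
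\]
For each of these ten pairs the difference of the two numbers is at least $\frac13$ in absolute value, and their sum is at most five times that. Hence, by \eqref{eq:tallout},
\[
|b|\ge\tfrac13-O(1/L),\qquad|a|\le\bigl(5+O(1/L)\bigr)|b|.
\]
We also have $\alpha_{\mathrm t}=La_{\mathrm t}+O(1)$ and $\alpha_{\mathrm s}=La_{\mathrm s}+O(1)$, so that $\alpha=La/2+O(1)$ and $|\beta|=L|b|/2+O(1)$. It follows that $\beta\ne0$ and
\[
|a|+|b|\le\bigl(12+O(1/L)\bigr)|\beta|/L,\qquad|\alpha|\le\bigl(5+O(1/L)\bigr)|\beta|.
\]
This implies \eqref{eq:regtall} and completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:four}}
We have $w=f+L$, where $f\in\cF$ belongs to $p$ and to $(c,\ct)=(1,3)$. Every square window of $f$ is normal with $h\ge-L/8$. For size $1$ this is clear, and for larger sizes it follows from Proposition~\ref{prop:region} and Lemma~\ref{lem:exceptional}(i). In particular $h\ne-L$, and Lemma~\ref{lem:shift} gives $H_{m,d}(w)\ne0$.\qed

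\section{Further remarks}\label{sec:remarks}

\begin{remark}[The parameter $h$ as a quotient of Hankel determinants]
Let $f''_n=f_{n+2}-2f_{n+1}+f_n$. This is the sequence of moments of the Christoffel transform $N\mapsto\Phi_m\bigl((X-1)^2N\bigr)$. Write the Hankel form in the basis $1$, $X-1$, $(X-1)X$, \dots, $(X-1)X^{d-2}$. Adding a constant $v$ to $f$ changes only its entry $(0,0)$, and so, for $d\ge2$,
\[
H_{m,d}(f+v)=H_{m,d}(f)+v\,H_{m,d-1}(f'').
\]
For a normal window this gives $h=H_{m,d}(f)/H_{m,d-1}(f'')$. Proposition~\ref{prop:region} thus says that, for $f\in\cF$, these quotients are defined and stay in a fixed interval, whatever the order of the determinants. It also shows that $f+v$ is nonsingular for every $v>L/8$.
\end{remark}

\begin{remark}[Three integers]\label{rem:open}
Neither construction decides whether $\kappa(\Q)=3$. For rational $v$ the sequence of Theorem~\ref{thm:three} is nonsingular exactly when $v$ differs from all quotients $-\alpha_y/a_y$ attached to the tall windows of $p$, and we cannot prove this for any rational number. The proof of Theorem~\ref{thm:four} uses two pairs of letters that are far apart. The distance between the pairs keeps $\Sigma$ away from zero in Steps~2 and~3, while the splitting of each pair is what makes Proposition~\ref{prop:line} available. If the two pairs share a letter, these requirements conflict. Our results also say nothing about Shallit's particular four-letter candidate.
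\end{remark}

\end{document}
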